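\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}

\title{Point Identification in Multi-Treatment Causal Inference with Unobserved Confounding and Arbitrary Treatment--Confounder Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When several treatments share unobserved confounders, dependence among the treatments is usually thought to bound their effects at best. Here, we show that it can identify them without negative controls, sparse effects or a parametric outcome model. Suppose that the treatments follow a linear factor model with $m$ confounders, that three blocks of treatments with full-rank loadings do not interact with each other, and that the outcome noise is independent of the treatments given the confounders. If $m$ of these treatments have linearly independent loadings and errors outside an explicit class containing the Gaussian, then three conditional moments of the outcome identify all average treatment effects. This holds for every smooth outcome model of this form and every confounder distribution, subject to moment conditions. Interactions between treatments and confounders are unrestricted. The proof rests on an exact description of the outcome models that share given conditional moments: they differ by formal changes of variable in the confounder. For Gaussian errors, the same description shows that treatment--confounder interactions typically restore point identification.
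\end{abstract}

\section{Introduction}

Many observational studies record a large number of simultaneous treatments and miss some of their common causes. \citet{wang2019} proposed to learn about these confounders from the dependence among the treatments. However, even exact knowledge of the treatment--confounder distribution does not identify the effects when the outcome model is unrestricted \citep{damour2019, ogburn2019}. The question left by this debate is which further assumptions suffice.

In this paper, we start from \citet{zheng2021a}. They assume a Gaussian factor model for the treatments, and an outcome that is linear in the confounders, with no treatment--confounder interactions. The effects are then known only up to an $m$-dimensional sensitivity vector, and the prior decides where the posterior lies among the compatible values. Negative controls or sparsity can remove this ambiguity, but both require some treatments to have no effect. Those authors leave nonlinear confounding and treatment--confounder interactions open.

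Here, we allow every treatment to have an effect, and every effect to vary with the confounders in an unknown way. We assume instead that some treatments do not interact \emph{with each other}. With one confounder, three such treatments suffice, and they may interact with all the other treatments. We find a transparent parameterization of this problem, in which the sensitivity vector becomes a sequence of vector fields on the confounder space. We then show that, when the outcome noise does not depend on the treatments, a nonzero ambiguity forces the treatment log-likelihood to satisfy a linear differential equation. Gaussian errors satisfy such an equation. Logistic errors do not, and neither does a Gaussian error plus an independent non-Gaussian perturbation, however small.

\paragraph{Related Work}
The closest positive result is that of \citet{miao2023}. They leave the outcome model unrestricted, but need auxiliary variables or a majority of null treatments. Proximal methods likewise need exclusion restrictions \citep{miao2018}. Results without exclusions restrict the outcome or the confounder. \citet{imai2019} use a parametric additive outcome, and \citet{kong2022} a binary choice model with one Gaussian confounder. \citet{shuai2023} use a non-Gaussian treatment error with linear Gaussian confounding and a Gaussian covariate, and allow a bilinear interaction. \citet{saha2026} treat three conditionally independent treatments with a categorical confounder and a parametric outcome. Bounds are developed by \citet{zheng2021b} and \citet{kang2023}. We know of no earlier result that, without exclusions, point identifies nonparametric effects that interact freely with a continuous confounder.

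Several of our ingredients are classical. Identification from non-Gaussianity goes back to \citet{reiersol1950}; see \citet{hoyer2008} for linear causal models and \citet{schennach2013} for nonparametric errors-in-variables. \citet{lewbel2012} identifies linear models from heteroskedasticity. Three conditionally independent views are the standard route to identifying a latent variable model \citep{kruskal1977, hu2008, allman2009}. The operators in our parameterization are Stein operators \citep{stein1972, gorham2015}.

\paragraph{Contributions}
We give 1) an exact description of the block-additive outcome models that share any given number of observed conditional moments (Theorem~\ref{thm:transparent}), 2) point identification of every such model with treatment-independent noise, under a condition on the treatment distribution alone (Theorem~\ref{thm:main}), even when it is unknown which treatments interact, and 3) identification from treatment--confounder interactions under Gaussian errors, with an exact rank criterion for bilinear outcomes (Theorem~\ref{thm:gauss}).

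\section{Problem Setting}

\subsection{Multiple Treatments with Shared Confounders}

We observe $k$ treatments $T$ and a scalar outcome $Y$. The confounder $U\in\R^m$ is unobserved, and $\cU$ denotes its support. We assume latent ignorability given $U$ and SUTVA. With $g(t,u)=E[Y\mid T=t,U=u]$, the population average treatment effect is
\[
\tau_{t,t^*}=E[Y\mid do(t)]-E[Y\mid do(t^*)]=E[g(t,U)]-E[g(t^*,U)],
\]
which we take to be finite. Statements about $\tau_{t,t^*}$ hold for almost all $(t,t^*)$, and so for all of them if $\tau$ is continuous.

Call a measurable function $\psi(t,u)$ \emph{regular} if it is $C^\infty$ in $u\in\R^m$, and if it and its $u$-derivatives have finite moments of all orders. We require the moments both under the true law of $(T,U)$ and when $U$ is uniform on any ball and $T$ is drawn from $f(t\mid U)$. Regular functions are closed under sums, products and $u$-derivatives.

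Split the treatments as $T=(X_0,X_1,X_2,X_3)$. We call $X_1,X_2,X_3$ the \emph{blocks}. The remainder $X_0$ may be empty.

\begin{assumption}[Treatments]\label{as:T}
(a) The treatments are independent given $U$. Their densities or mass functions $f_j(t_j\mid u)$ are positive and smooth in $u$, and the scores $\nabla_u\log f_j$ are regular. (b) $E e^{c\|U\|}<\infty$ for some $c>0$. (c) For each $i\in\{1,2,3\}$ and each polynomial $a$, there is a regular function $\phi(X_i)$ with $E[\phi(X_i)\mid U]=a(U)$.
\end{assumption}

The law of $U$ may be continuous, discrete or singular. The main example is the \emph{linear factor model}
\begin{equation}\label{eq:factor}
T=BU+\epsilon,\qquad E U=0,\quad \operatorname{Cov}(U)=I_m .
\end{equation}
Here $U,\epsilon_1,\dots,\epsilon_k$ are independent and each has some finite exponential moment. The rows of $B$ in each block have rank $m$. Each $\epsilon_j$ has a smooth density $e^{\rho_j}$, and every derivative $\rho_j^{(r)}(\epsilon_j)$, $r\ge1$, has moments of all orders. In this model, a function is regular whenever it and its $u$-derivatives grow at most polynomially in $(t,u)$. The next fact is essentially standard \citep{anderson1956, miao2023}.

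\begin{proposition}\label{prop:factor}
Model \eqref{eq:factor} satisfies Assumption~\ref{as:T}. The law of $T$ determines $m$ and the laws of the errors, and it determines $B$ and the law of $U$ up to a common orthogonal transformation.
\end{proposition}

All proofs are in the Appendix.

\subsection{Outcome Models}

Call a function \emph{additive} if it equals $\sum_{i=1}^3\psi_i(x_i,x_0,u)$ with each $\psi_i$ regular. Let $\kappa_r(t,u)$ be the $r$th cumulant of $Y$ given $T=t$ and $U=u$, so that $\kappa_1=g$. All moments of $Y$ that we use are assumed finite.

\begin{assumption}[Outcome]\label{as:Y}
The functions $\kappa_1,\kappa_2,\kappa_3$ are additive. For a given set $J$ of treatments within the blocks, $\kappa_2$ and $\kappa_3$ do not depend on $t_J$.
\end{assumption}

The leading case is
\begin{equation}\label{eq:outcome}
Y=g_1(X_1,X_0,U)+g_2(X_2,X_0,U)+g_3(X_3,X_0,U)+\epsilon_y ,
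\end{equation}
where the $g_i$ are arbitrary regular functions, and $\epsilon_y$ has regular conditional cumulants and is independent of the blocks given $(X_0,U)$. Then $J$ may contain all treatments in the blocks. This model contains the linear outcome model of \citet{zheng2021a}. It does not contain their model with a fully unrestricted function of $T$.

\section{A Transparent Parameterization}\label{sec:transparent}

In this section we fix a treatment model satisfying Assumption~\ref{as:T} and take $X_0$ to be empty. Otherwise the results apply conditionally on $X_0$. Write $\ell(t\mid u)=\log f(t\mid u)$.

A vector field $v:\R^m\to\R^m$ acts on functions through $V=v(u)'\nabla_u$. Call $v$ \emph{admissible} if it is regular and there is a regular function $\delta_v(u)$ with
\begin{equation}\label{eq:admissible}
E[Va(U)+\delta_v(U)a(U)]=0\qquad\text{for all }a\in C_c^\infty(\R^m).
\end{equation}
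If $U$ has a smooth positive density $p$, then every smooth compactly supported $v$ is admissible, with $\delta_v=\operatorname{div}(pv)/p$. The Stein operator of an admissible field is
\[
S_v\psi=V\psi+(V\ell+\delta_v)\psi .
\]
Integration by parts gives $E[S_v\psi\mid T]=0$. In particular, $S_v1$ is additive and can be added to $g$ without changing $E[Y\mid T]$. There are no other such additive functions.

\begin{proposition}\label{prop:stein}
An additive function $h$ satisfies $E[h(T,U)\mid T]=0$ if and only if
\[
h(T,U)=v(U)'\nabla_u\ell(T\mid U)+\delta_v(U)\quad\text{almost surely}
\]
for an admissible field $v$. The field is unique on $\cU$.
\end{proposition}

To treat higher moments, collect the cumulants in a formal series $K=\sum_{r=1}^N\kappa_r s^r/r!$. For $n\ge 1$ and admissible $v$, define
\begin{equation}\label{eq:Phi}
\Phi_{n,v}K=K+\sum_{q\ge1}\frac{s^{nq}}{q!}\,V^{q-1}(VK+V\ell+\delta_v).
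\end{equation}
This is the formal result of changing variables in $\int e^{K}f(t,u)\,du$ along the flow of $v$ for time $s^n$. That integral is $f(t)$ times the observed moment generating function.

\begin{theorem}\label{thm:transparent}
Consider two outcome models whose first $N$ cumulants are additive, with series $K$ and $\tilde K$. They give the same $E[Y^r\mid T]$ for $r=1,\dots,N$ if and only if, almost surely,
\[
\tilde K=\Phi_{N,v_N}\cdots\Phi_{1,v_1}K \pmod{s^{N+1}}
\]
for admissible fields $v_1,\dots,v_N$. These fields are unique on $\cU$, and $\tilde g-g=S_{v_1}1$.
\end{theorem}

The fields are therefore a complete set of sensitivity parameters. They leave the first $N$ observed moments unchanged, and only $v_1$ moves the treatment effects. As a first consequence, the bias formula and bound of \citet{zheng2021a, zheng2021b} remain valid under nonlinear confounding and treatment--confounder interactions.

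\begin{corollary}\label{cor:bounds}
In model \eqref{eq:factor}, let $U$ and $\epsilon$ be Gaussian, with $U\mid T=t\sim N(\mu_{u|t},\Sigma_{u|t})$. Suppose that $g$ and $\check g(t)=E[Y\mid T=t]$ are additive. Then there is one vector $\gamma\in\R^m$ such that
\[
\check g(t)-\check g(t^*)-\tau_{t,t^*}=\gamma'(\mu_{u|t}-\mu_{u|t^*}),\qquad
\gamma'\Sigma_{u|t}\gamma\le E[\operatorname{Var}\{g(T,U)\mid T\}]\le E[\operatorname{Var}(Y\mid T)].
\]
\end{corollary}

\section{Assumptions that Give Point Identification}

\subsection{Assumptions about the Treatment Distribution}

The change of variable generated by $v_1$ alters the conditional variance and third cumulant as well as the mean. Assumption~\ref{as:Y} requires $v_2$ and $v_3$ to cancel the dependence of these changes on $t_J$. We show that the outcome model can be eliminated from this requirement.

Let $\ell_J=\sum_{j\in J}\log f_j$. Call $J$ \emph{nondegenerate} if there is no $u\in\cU$, nonzero $v\in\R^m$ and $r\in\{3,\dots,m+3\}$ for which
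\begin{equation}\label{eq:degenerate}
(v'\nabla_u)^r\ell_J(t_J\mid u)=c_0+\sum_{1\le|\alpha|<r}c_\alpha\,\partial_u^\alpha\ell_J(t_J\mid u)
\quad\text{for almost all }t_J,
\end{equation}
with constants $c_0,c_\alpha$.

\begin{theorem}\label{thm:main}
Fix a treatment model that satisfies Assumption~\ref{as:T}, and let $J$ be nondegenerate. If two outcome models satisfy Assumption~\ref{as:Y} and give the same $E[Y^r\mid T]$ for $r=1,2,3$, then $g(T,U)=\tilde g(T,U)$ almost surely. In particular, they have the same treatment effects.
\end{theorem}

There is no exceptional set of outcome models or confounder distributions. The conclusion includes the effects of $X_0$ and the effects conditional on $U$.

In the linear factor model, \eqref{eq:degenerate} becomes a linear differential equation with constant coefficients for an error log-density. Its solutions are \emph{exponential polynomials}, that is, finite sums $\sum_n P_n(x)e^{\lambda_nx}$ with polynomials $P_n$ and $\lambda_n\in\mathbb C$. The same class describes the location families that have finite-dimensional sufficient statistics \citep{dynkin1951, ferguson1962}.

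\begin{corollary}\label{cor:linear}
Assume model \eqref{eq:factor} and Assumption~\ref{as:Y}, with $m$, $B$ and all distributions unknown. Suppose that $J$ contains $m$ treatments whose loadings are linearly independent and whose error log-densities are not exponential polynomials. Then the law of $T$ and the first three moments of $Y$ given $T$ identify the treatment effects.

The conditions on an error hold if it is logistic. They also hold for every non-Gaussian error that is the sum of a nondegenerate Gaussian variable and an independent variable with an exponential moment.
\end{corollary}

By Proposition~\ref{prop:factor}, the law of $T$ determines whether this condition on the errors holds. Theorem~\ref{thm:main} also covers count treatments. Write $B_j$ for the $j$th row of $B$.

\begin{corollary}\label{cor:poisson}
Let the $T_j$ be independent $\mathrm{Poisson}(\omega_j+B_jU)$ variables given $U$. Suppose that $U$ has compact support and nonsingular covariance, and that the rates are positive on $\cU$. Let $k\ge\binom{2m+3}{m}$, let three blocks of size at least $m$ cover the treatments, and let Assumption~\ref{as:Y} hold with $J=\{1,\dots,k\}$. Then, for $(\omega,B)$ outside a fixed Lebesgue null set, the treatment effects are identified with $\omega$, $B$ and the law of $U$ unknown.
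\end{corollary}

\subsection{Assumptions about Sparse Interactions}

The blocks need not be known in advance. Suppose that
\begin{equation}\label{eq:sparse}
Y=\sum_{A\in\mathcal A}g_A(T_A,U)+\epsilon_y
\end{equation}
for an unknown family $\mathcal A$ of sets of treatments. The $g_A$ are regular, and $\epsilon_y$ has regular conditional cumulants and is independent of $T$ given $U$. Two treatments \emph{interact} if some $A\in\mathcal A$ contains both.

\begin{corollary}\label{cor:sparse}
Consider the models \eqref{eq:factor} and \eqref{eq:sparse} in which $k\ge 3m$, any $m$ rows of $B$ are linearly independent, no $\rho_j$ is an exponential polynomial, and fewer than
\[
\frac{k(k-3m+1)}{4(3m-1)}
\]
pairs of treatments interact. For given $m$, the treatment effects are identified in this class.
\end{corollary}

This parallels the null treatments assumption of \citet{miao2023}, but every treatment may now have an effect. With one confounder and many treatments, almost a quarter of all pairs may interact.

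\subsection{Sensitivity to Priors}

In the linear Gaussian model, a flat prior on the sensitivity vector shapes the posterior at every sample size \citep{zheng2021a}. Under the conditions above, the argument of \citet{doob1949} gives consistency instead.

\begin{corollary}\label{cor:bayes}
Let a standard Borel space index a class of models covered by one of Corollaries~\ref{cor:linear}--\ref{cor:sparse}. Suppose that $\tau_{t,t^*}$ is continuous in $(t,t^*)$, and that it and the law of $(T,Y)$ are Borel in the index. For every prior and prior-almost every true index, the posterior of $\tau_{t,t^*}$ from an i.i.d.\ sample converges weakly to a point mass at the true value, almost surely.
\end{corollary}

\subsection{Interaction Assumptions under Gaussian Errors}

Gaussian errors are degenerate in the sense of \eqref{eq:degenerate}, so identification depends on the true outcome model. Let $\Psi=\operatorname{Cov}(\epsilon)$ and $C=\Psi^{-1}B$.

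\begin{theorem}\label{thm:gauss}
Assume model \eqref{eq:factor} with Gaussian errors and $X_0$ empty. Consider all outcome models with additive $g$ whose higher cumulants, up to the order used, are regular functions of $u$ alone.
\begin{enumerate}
\item[(a)] Suppose that, for a dense set of $u\in\cU$, there are no $v\neq0$ and $w$ in $\R^m$ such that $v'\nabla_ug(t,u)-t'Cw$ is almost everywhere constant in $t$. Then the first two moments of $Y$ given $T$ identify the treatment effects in this class.
\item[(b)] Let $U$ be Gaussian and let the true outcome be $Y=g_0(T)+\gamma'U+T'\Gamma U+\epsilon_y$, with $g_0$ additive and $\epsilon_y$ independent $N(0,\sigma^2)$, $\sigma>0$. If
\begin{equation}\label{eq:pencil}
\operatorname{rank}(\Gamma-\lambda C)=m\quad\text{for all }\lambda\in\mathbb C,
\end{equation}
then the first $m+1$ moments of $Y$ given $T$ identify the treatment effects in this class. If \eqref{eq:pencil} fails, no finite number of these moments does.
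\end{enumerate}
\end{theorem}

Condition \eqref{eq:pencil} has the form of the observability test of \citet{hautus1969}, and it holds for almost every $\Gamma$. For $m=1$ it says that $\Gamma$ is not a multiple of $C$. The partially identified linear model is the case $\Gamma=0$. Note that the competing models in (b) need not be bilinear.

\section{Demonstration by Counterexamples}

The following examples show that Theorem~\ref{thm:main} fails without nondegeneracy, the third moment, or either part of Assumption~\ref{as:Y}. The last one is a copula construction of the kind used by \citet{damour2019}.

\begin{proposition}\label{prop:examples}
Let $m=1$, $k\ge3$ and $T_j=U+\epsilon_j$. In (b)--(d), let $U$ be standard normal and the errors standard logistic.
\begin{enumerate}
\item[(a)] \emph{Degenerate non-Gaussian errors.} Let $e^{-U}$ and the $e^{\epsilon_j}$ be standard exponential. The outcome $Y=e^{-U}+\sum_je^{T_j-U}$ satisfies Assumption~\ref{as:Y} and has nonzero effects, but it is independent of $T$.
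\item[(b)] \emph{Two moments.} The outcomes $Y=\pm\{\sum_j\tanh((T_j-U)/2)-U\}$ satisfy Assumption~\ref{as:Y} and have opposite nonzero effects, but they have the same first two moments given $T$.
\item[(c)] \emph{Treatment-dependent noise.} For every $N$, some outcome model with $N$ additive cumulants and nonzero effects has the first $N$ moments of $N(0,1)$ given $T$.
\item[(d)] \emph{No additivity.} Let $F(u\mid t)$ be the distribution function of $U$ given $T=t$. The outcomes $Y=F(U\mid T)$ and $Y=1-F(U\mid T)$ are regular and have opposite nonzero effects, but they give the same law of $(T,Y)$.
\end{enumerate}
\end{proposition}

\section{Conclusion}

We have shown that finitely many treatments can identify their own effects under shared unobserved confounding, with positivity and with no null treatments. When three blocks do not interact, all ambiguity in the conditional moments comes from changes of variable in the confounder. Treatment-independent outcome noise then removes the ambiguity in the effects, unless the treatment distribution is degenerate.

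The results have several limits. They concern identification and give no convergence rates. Estimation is likely to be difficult near the linear Gaussian model, where sensitivity analysis remains the appropriate tool. We do not claim that every exponential-polynomial error leads to a failure of identification. Assumption~\ref{as:T}(c) excludes confounders that affect only one treatment, and it excludes binary treatments when $U$ is continuous. Finally, we do not know whether Theorem~\ref{thm:main} extends to outcomes in which all pairs of treatments interact but the order of interaction is bounded.

\appendix
\section{Proofs of Theoretical Results}

\subsection*{Preliminaries}

By positivity, Fubini's theorem and continuity in $u$, two regular functions agree almost surely exactly when, for almost every $t$, they agree at all $u\in\cU$.

\paragraph{Conditioning on $X_0$.}
Given $X_0=x_0$, the law of $U$ is reweighted by the positive continuous function $f(x_0\mid u)$. Its support is unchanged, and so are the laws of the blocks given $U$. Regularity of a function consists of countably many integrability conditions, and $f(x_0\mid\cdot)$ is bounded below on balls. So, by Fubini's theorem, any countable family of regular functions stays regular in the conditional model for almost every $x_0$. The exponential moment also stays finite. Assumptions~\ref{as:T} and~\ref{as:Y} therefore hold conditionally for almost every $x_0$, and it suffices to prove Theorem~\ref{thm:main} with $X_0$ empty.

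\begin{lemma}\label{lem:diff}
If $\psi$ is regular, then $\overline\psi(u)=\int\psi(t,u)f(t\mid u)\,dt$ is regular, and $\nabla\overline\psi=\overline{\nabla_u\psi+\psi\nabla_u\ell}$.
\end{lemma}

\begin{proof}
Each derivative $\partial_u^\alpha(\psi f)$ equals $\psi_\alpha f$ with $\psi_\alpha$ regular, so it is integrable over $t$ and over any ball in $u$. By the Sobolev inequality, the supremum of a smooth function on a ball is at most a constant times the sum of the $L^1$ norms of its derivatives of order at most $m+1$. Hence the supremum of $|\partial^\alpha_u(\psi f)|$ over a ball is integrable in $t$, and we may differentiate under the integral. Jensen's inequality bounds the moments of $\partial^\alpha\overline\psi=\overline{\psi_\alpha}$.
\end{proof}

The same argument for a single $f_j$ shows that each score has mean zero given $U$.

\begin{lemma}\label{lem:adm}
Let $v$ be admissible. (i) Equation \eqref{eq:admissible} holds for every regular $a(u)$. (ii) $E[S_v\psi\mid T]=0$ for every regular $\psi$. (iii) If a smooth function $a$ vanishes on $\cU$, so does $Va$.
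\end{lemma}

\begin{proof}
For (i), apply \eqref{eq:admissible} to $a(u)\chi(u/R)$, where $\chi\in C_c^\infty$ equals one near zero, and let $R\to\infty$ by dominated convergence. For (ii), let $\phi(t)$ be bounded and put $a=\overline{\phi\psi}$. By Lemma~\ref{lem:diff} and (i), $E[\phi\,S_v\psi]=E[Va+\delta_va]=0$. For (iii), any $b\in C_c^\infty$ satisfies $E[b\,Va]=E[V(ab)+\delta_vab]=0$. So $Va$ vanishes almost surely, and hence on $\cU$.
\end{proof}

By (iii), admissible fields and their commutators may be applied to identities that hold only on $\cU$. We do so without further comment.

\subsection*{Proof of Proposition~\ref{prop:factor}}

Parts (a) and (b) of Assumption~\ref{as:T} are immediate. Let $B_{(i)}$ be the rows of $B$ belonging to $X_i$. A left inverse of $B_{(i)}$ maps the block $X_i$ to $U+e$, where $e$ is independent of $U$ and has all moments. The map $b\mapsto E\,b(\cdot+e)$ on polynomials is the identity plus a map that lowers degree, so it is invertible. This gives (c).

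For distinct blocks, $\operatorname{Cov}(X_i,X_j)=B_{(i)}B_{(j)}'$ has rank $m$ and the column space of $B_{(i)}$. So a second representation has the same $m$, and $\tilde B_{(i)}=B_{(i)}R_i$ with $R_iR_j'=I$ for $i\ne j$. It follows that $R_1=R_2=R_3=R$ is orthogonal. Then $\operatorname{Cov}(X_0,X_1)$ gives $\tilde B=BR$, and we may transform $\tilde U$ so that $\tilde B=B$.

Near zero, the cumulant generating functions satisfy $\Lambda_T(\xi)=\Lambda_U(B'\xi)+\sum_j\Lambda_{\epsilon_j}(\xi_j)$. The mixed second derivative across blocks 1 and 2 is $B_{(1)}\nabla^2\Lambda_U(B'\xi)B_{(2)}'$, which determines $\nabla^2\Lambda_U$ near zero. Since $EU=0$, this determines $\Lambda_U$ and then each $\Lambda_{\epsilon_j}$ near zero, and hence the laws. \qed

\subsection*{Proof of Proposition~\ref{prop:stein}}

Sufficiency is Lemma~\ref{lem:adm}(ii). For necessity, use Lemma~\ref{lem:diff} to write $h=\delta(u)+\sum_{i=1}^3h_i(x_i,u)$ with regular terms and $\overline{h_i}=0$. For each polynomial $a$, choose $\phi_i^a(X_i)$ as in Assumption~\ref{as:T}(c), linearly in $a$ and with $\phi_i^1=1$. Define the regular function $D_ia=\overline{\phi_i^ah_i}$, and note that $D_i1=0$. Since $E[h\,\phi_1^a\phi_2^b\phi_3^c]=0$, conditional independence gives
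\begin{equation}\label{eq:tri}
E\big[\delta\,abc+(D_1a)\,bc+a\,(D_2b)\,c+ab\,D_3c\big]=0
\end{equation}
for all polynomials $a,b,c$. The exponential moment makes polynomials dense in $L^2$ of the law of $U$, so a regular function orthogonal to all of them vanishes on $\cU$.

\emph{Step 1: the three operators agree.} Subtract \eqref{eq:tri} for $(a,1,b)$ from \eqref{eq:tri} for $(a,b,1)$. This gives $E[a(D_2b-D_3b)]=0$ for all $a$, so $D_2b=D_3b$ on $\cU$. By symmetry all three operators agree on $\cU$. Write $D$ for $D_1$.

\emph{Step 2: $D$ is a vector field.} Subtract \eqref{eq:tri} for $(a,b,c)$ from \eqref{eq:tri} for $(ab,1,c)$. Since $c$ is arbitrary,
\[
D(ab)=(Da)\,b+a\,Db\quad\text{on }\cU.
\]
By induction on the degree, $Da=Va$ on $\cU$ for every polynomial $a$, where $v=(Du_1,\dots,Du_m)'$ is regular.

\emph{Step 3: $v$ is admissible.} Taking $b=c=1$ in \eqref{eq:tri} gives $E[Va+\delta a]=0$ for polynomials. By the Cauchy--Schwarz inequality and the exponential moment, the function
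\[
z\mapsto E\big[\{z'v(U)+\delta(U)\}e^{z'U}\big]
\]
is holomorphic on a tube around $i\R^m$. All its Taylor coefficients at zero vanish, so it vanishes on $i\R^m$. Fourier inversion gives \eqref{eq:admissible} with $\delta_v=\delta$.

\emph{Step 4: the form of $h$.} Let $\phi(x_1)$ be bounded and $b$ a polynomial. From $E[h\,\phi\,\phi_2^b]=0$ we get
\[
E\big[\delta\,\overline\phi\,b+\overline{\phi h_1}\,b+\overline\phi\,Vb\big]=0 .
\]
Lemma~\ref{lem:adm}(i) gives $E[V(\overline\phi\,b)+\delta\,\overline\phi\,b]=0$. Subtracting shows that $\overline{\phi h_1}=V\overline\phi$ on $\cU$. By Lemma~\ref{lem:diff}, $V\overline\phi=\overline{\phi\,V\log f(x_1\mid u)}$, because the other scores have mean zero. As $\phi$ is arbitrary, $h_1=V\log f(x_1\mid u)$ almost surely. The other blocks are the same, so $h=V\ell+\delta_v$.

For uniqueness, suppose $h=S_v1$ for some admissible $v$. Then $\delta_v=\overline h$ on $\cU$. For each coordinate function $a$, we also have $Va=V\overline{\phi_1^a}=\overline{\phi_1^a(h-\overline h)}$ on $\cU$. \qed

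\subsection*{Proof of Theorem~\ref{thm:transparent} and Corollary~\ref{cor:bounds}}

For a formal variable $\eta$, put $K_\eta=K+\sum_{q\ge1}\eta^qV^{q-1}(VK+V\ell+\delta_v)/q!$. Then $\partial_\eta K_\eta=VK_\eta+V\ell+\delta_v$, so $\partial_\eta e^{K_\eta}=S_ve^{K_\eta}$. Comparing coefficients gives $e^{K_\eta}=\sum_{q\ge0}\eta^qS_v^qe^K/q!$. Set $\eta=s^n$ and apply Lemma~\ref{lem:adm}(ii) to each coefficient:
\begin{equation}\label{eq:invariance}
E[e^{\Phi_{n,v}K}\mid T]=E[e^K\mid T].
\end{equation}
For $r\le N$, the coefficient of $s^r$ in $E[e^K\mid T]$ is $E[Y^r\mid T]/r!$. This proves sufficiency.

For necessity, note that $\Phi_{n,v}$ preserves additivity. Since $K$ has no constant term, we also have $\Phi_{n,v}K=K+s^nS_v1$ modulo $s^{n+1}$. Let $n\le N$, and suppose that $K_{n-1}=\Phi_{n-1,v_{n-1}}\cdots\Phi_{1,v_1}K$ agrees with $\tilde K$ modulo $s^n$; this holds for $K_0=K$. The coefficient $h$ of $s^n$ in $\tilde K-K_{n-1}$ is additive. It is almost surely also the coefficient of $s^n$ in $e^{\tilde K}-e^{K_{n-1}}$, so $E[h\mid T]=0$ by \eqref{eq:invariance}. Proposition~\ref{prop:stein} gives $h=S_{v_n}1$, and then $\Phi_{n,v_n}K_{n-1}$ agrees with $\tilde K$ modulo $s^{n+1}$.

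At each step $v_n$ is forced on $\cU$. By Lemma~\ref{lem:adm}(iii), its values elsewhere do not affect later steps. The step $n=1$ gives $\tilde g-g=S_{v_1}1$. This proves the theorem.

For the corollary, Proposition~\ref{prop:stein} gives $h=g-\check g=S_v1$. With $C=\operatorname{Cov}(\epsilon)^{-1}B$, we have $h(t,u)-h(t^*,u)=(t-t^*)'Cv(u)$ and $\mu_{u|t}-\mu_{u|t^*}=\Sigma_{u|t}C'(t-t^*)$. So the bias formula holds with $\gamma=-\Sigma_{u|t}^{-1}E\,v(U)$. By Lemma~\ref{lem:adm}(i),
\[
E[h\,(U-\mu_{u|T})]=E[hU]=E[\delta_v(U)U]=-E\,v(U)=\Sigma_{u|t}\gamma .
\]
Thus $\gamma'(U-\mu_{u|T})$ is the linear projection of $h$ on $U-\mu_{u|T}$, and $\gamma'\Sigma_{u|t}\gamma\le Eh^2=E[\operatorname{Var}\{g(T,U)\mid T\}]$. The last inequality is the law of total variance. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:Phi}, $\ell+\Phi_{n,v}K$ and $e^{s^nV}(\ell+K)$ differ by a series that does not depend on $t$. Write $\Delta\psi(u)=\psi(t,u)-\psi(t^*,u)$. Theorem~\ref{thm:transparent} therefore gives, on $\cU$,
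\begin{equation}\label{eq:relabel}
\Delta\ell+\Delta\tilde K=e^{s^NV_N}\cdots e^{sV_1}(\Delta\ell+\Delta K)\pmod{s^{N+1}}
\end{equation}
whenever $t$ and $t^*$ lie outside a fixed null set. The fields do not depend on $t$ or $t^*$.

\emph{Step 1: two equations.} Take $N=3$, write $V,W,Z$ for $V_1,V_2,V_3$, and let $t$ and $t^*$ differ only in $J$. Put $L=\Delta\ell=\Delta\ell_J$ and $G=\Delta g$. By Assumption~\ref{as:Y}, $\Delta K=sG$ and $\Delta\tilde K=s\Delta\tilde g$. The coefficients of $s^2$ and $s^3$ in \eqref{eq:relabel} are
\begin{align}
0&=(\tfrac12V^2+W)L+VG,\label{eq:two}\\
0&=(\tfrac16V^3+WV+Z)L+(\tfrac12V^2+W)G.\label{eq:three}
\end{align}
Let $H=G+\frac12VL$. Equation \eqref{eq:two} says that $VH=-WL$, and it gives $V^2G=-VWL-\frac12V^3L$. Substituting this and $WG=WH-\frac12WVL$ into \eqref{eq:three}, we obtain
\begin{equation}\label{eq:system}
VH=-WL,\qquad WH=Q_0L,\qquad\text{where } Q_0=\tfrac1{12}V^3+\tfrac12[V,W]-Z .
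\end{equation}

\emph{Step 2: eliminating the outcome.} Define vector fields and differential operators by
\[
W_0=W,\qquad W_{n+1}=[V,W_n],\qquad Q_{n+1}=VQ_n+W_nW .
\]
Then $W_nH=Q_nL$ on $\cU$ for all $n$. Indeed, by induction and \eqref{eq:system},
\[
W_{n+1}H=V(W_nH)-W_n(VH)=VQ_nL+W_nWL .
\]
Also by induction, $Q_n$ equals $\frac1{12}V^{n+3}$ plus an operator of order at most $n+2$, and it has no term of order zero.

Suppose that $v_1(u)\neq0$ at some $u\in\cU$. The coefficient vectors of $W_0,\dots,W_m$ at $u$ are $m+1$ vectors in $\R^m$. So there are $n\le m$ and constants $d_0,\dots,d_n$, with $d_n=1$, such that the field $\sum_{i\le n}d_iW_i$ vanishes at $u$. These constants do not depend on $t$ or $t^*$, and
\[
\sum_{i\le n}d_i\,(Q_iL)(u)=\sum_{i\le n}d_i\,(W_iH)(u)=0 .
\]
This holds for almost all $(t_J,t_J^*)$, so $\sum_{i\le n}d_i\,Q_i\ell_J(t_J\mid u)$ is almost everywhere constant in $t_J$. At the point $u$, the operator $\sum_{i\le n}d_iQ_i$ equals $\frac1{12}(v_1(u)'\nabla_u)^{n+3}$ plus derivatives of lower positive order. This is \eqref{eq:degenerate} with $r=n+3$, a contradiction.

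Hence $v_1=0$ on $\cU$. Then \eqref{eq:admissible} gives $\delta_{v_1}=0$ on $\cU$, so $\tilde g-g=S_{v_1}1=0$ almost surely. By positivity, $E\,g(t,U)=E\,\tilde g(t,U)$ for almost every $t$. \qed

\subsection*{Proof of Corollaries~\ref{cor:linear}--\ref{cor:bayes}}

\paragraph{Corollary~\ref{cor:linear}.}
By Proposition~\ref{prop:factor}, we may assume that the two competing models share their treatment model. It remains to show that $J$ is nondegenerate. Equation \eqref{eq:degenerate} reads
\[
\sum_{j\in J}\big(P_j(d/dx)\rho_j\big)(t_j-B_ju)=c_0,
\]
where $P_j$ is a polynomial of degree at most $r$ whose coefficient of degree $r$ is $(-B_jv)^r$. The summands depend on separate variables, so each is constant. One of the $m$ designated treatments has $B_jv\ne0$. Differentiating once more, its $\rho_j$ solves a nontrivial homogeneous linear equation with constant coefficients. So it is an exponential polynomial, a contradiction.

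An exponential polynomial extends to an entire function. For the standard logistic law, $d\rho/dx=-\tanh(x/2)$ has complex poles, and it is bounded on $\R$ together with each of its derivatives.

Now let $\epsilon_j=e_1+e_2$, with $e_1\sim N(0,\sigma^2)$ independent of $e_2$. Its density $p$ is entire, and $|p(z)|$ is at most a constant times $e^{|z|^2/2\sigma^2}$. If $\log p$ were an exponential polynomial, then $p$ would have no complex zeros. Hadamard's factorization theorem would make $\log p$ quadratic and $\epsilon_j$ Gaussian. Finally, $(p^{(r)}/p)(\epsilon_j)$ is the conditional expectation of a polynomial in $e_1$ given $\epsilon_j$, so it has all moments. The derivatives of $\log p$ are polynomials in these ratios. \qed

\paragraph{Corollary~\ref{cor:poisson}.}
Let $\lambda_j=\omega_j+B_ju$ near $\cU$, and extend the rates smoothly and positively. Cutting off the cumulants outside a neighborhood of $\cU$ makes the extension irrelevant. For almost every $B$, any $m$ rows are linearly independent.

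Products of falling factorials of the $T_j$ are unbiased for monomials in the $\lambda_j$. This gives Assumption~\ref{as:T}(c), and parts (a) and (b) are immediate. It also shows that the law of $T$ determines the law of $\omega+BU$. So the treatment model is determined up to an invertible affine transformation of $U$.

Suppose that \eqref{eq:degenerate} holds. Since $\ell$ is affine in $t$ up to a term free of $u$, we may compare coefficients of $t_j$. This gives a nonzero polynomial $P$ of degree $r\le m+3$ with $P(B_j/\lambda_j)=0$ for all $j$. Multiplying by $\lambda_j^{m+3}$ and substituting $\lambda_j=\omega_j+B_ju$ gives a nonzero form of degree $m+3$ in $m+1$ variables that vanishes at all $k$ points $(\omega_j,B_j)$. The space of such forms has dimension $\binom{2m+3}{m}\le k$. So this can happen only for $(\omega,B)$ in the zero set of a nonzero determinant, which is a null set. Outside it, Theorem~\ref{thm:main} applies. \qed

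\paragraph{Corollary~\ref{cor:sparse}.}
Take two models in the class with the same observed law. Join two treatments by an edge if they interact in either model. The number of edges is $e<k(k-3m+1)/\{2(3m-1)\}$. By Tur\'an's theorem, a graph with $k$ vertices and $e$ edges has an independent set of size at least $k^2/(k+2e)$, which here exceeds $3m-1$. Split $3m$ such treatments into three blocks of size $m$. Each term of \eqref{eq:sparse}, in either model, involves at most one of them. So Corollary~\ref{cor:linear} applies, with $J$ the union of the blocks. \qed

\paragraph{Corollary~\ref{cor:bayes}.}
Let $\theta$ be the index, $P_\theta$ the observed law, and $q$ a rational number. By identification, the images of $\{\tau_{t,t^*}<q\}$ and its complement under $\theta\mapsto P_\theta$ are disjoint analytic sets. By Lusin's separation theorem, some Borel set contains the first and misses the second. Under the joint law of $\theta$ and the data, $P_\theta$ is the almost sure limit of the empirical measures. So the event $\{\tau_{t,t^*}<q\}$ is almost surely determined by the infinite sample. By martingale convergence, its posterior probability tends to its indicator. Taking all rational $q$ and applying Fubini's theorem completes the proof. \qed

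\subsection*{Proof of Theorem~\ref{thm:gauss}}

By Proposition~\ref{prop:factor}, we may fix the treatment model. Here $L=\Delta\ell$ equals $(t-t^*)'Cu$ plus a constant.

\emph{Part (a).} Equation \eqref{eq:two} uses only two moments. It says that
\[
v_1(u)'\nabla_ug(t,u)+t'C\{\tfrac12V_1v_1(u)+v_2(u)\}
\]
is almost everywhere constant in $t$, for every $u\in\cU$. So $v_1$ vanishes on a dense subset of $\cU$, hence on $\cU$, and $\tilde g=g$ almost surely.

\emph{Part (b), sufficiency.} Take $N=m+1$. Up to a term free of $u$, $\Delta\ell+\Delta K=(t-t^*)'(C+s\Gamma)u$. Apply the operator in \eqref{eq:relabel} to the coordinate functions, and write the result as $u+\sum_{n\ge1}s^nz_n(u)$, so that $z_1=v_1$. The left side of \eqref{eq:relabel} has no terms in $s^2,\dots,s^{m+1}$. Hence, on $\cU$,
\[
Cz_{n+1}+\Gamma z_n=0,\qquad n=1,\dots,m.
\]
Suppose $z_1\ne0$ at some $u\in\cU$. At that point, let $n\le m$ be the least index with $z_{n+1}\in\operatorname{span}(z_1,\dots,z_n)$. Then $Az_i=-z_{i+1}$ defines a linear map of this span to itself, and $\Gamma=CA$ on the span. A complex eigenvector of $A$ violates \eqref{eq:pencil}. So $v_1=0$ on $\cU$, and $\tilde g=g$ almost surely.

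\emph{Part (b), necessity.} We use the following fact. Any $N$ cumulants close enough to those of $N(0,\sigma^2)$ belong to a density that depends continuously on them. To construct it, add to the normal density a small polynomial of degree at most $N$ restricted to $[-1,1]$, chosen to match the moments of orders $0,\dots,N$.

Let $\Gamma\zeta=\lambda C\zeta$, with $\zeta\in\mathbb C^m$ scaled so that $\operatorname{Re}\zeta\ne0$. Take a nonzero $\chi\ge0$ in $C_c^\infty$ and a small $\eta>0$. For real $s$ near zero,
\[
z_s(u)=u+\eta s\,\chi(u)\operatorname{Re}\frac{\zeta}{1+s\lambda}
\]
is a diffeomorphism of $\R^m$, and $(C+s\Gamma)(z_s(u)-u)=\eta s\,\chi(u)\,C\operatorname{Re}\zeta$. Let $K=sg+s^2\sigma^2/2$, let $f(t,u)$ be the joint density, and define $\tilde K$ by
\[
e^{\tilde K(s;t,u)}f(t,u)=e^{K(s;t,z_s(u))}f(t,z_s(u))\det\nabla z_s(u).
\]
Changing variables gives $E[e^{\tilde K}\mid T]=E[e^K\mid T]$. Moreover,
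\[
\tilde K-K=\eta s\,\chi(u)\,t'C\operatorname{Re}\zeta+R(s,u),
\]
where $R$ is smooth, compactly supported in $u$, and zero at $s=0$. Each $s$-derivative of $R$ at zero is $O(\eta)$ uniformly in $u$.

So $\tilde K$ specifies an additive mean. Its cumulants of orders $2,\dots,N$ depend on $u$ alone and, for small $\eta$, are attained by a mean-zero residual law. Differentiating in $s$ at zero shows that this model has the same first $N$ moments given $T$ as the true one. Its effects differ by $\eta\,E[\chi(U)]\,(t-t^*)'C\operatorname{Re}\zeta$, which is not identically zero because $C$ has rank $m$.

Finally, \eqref{eq:pencil} holds for almost every $\Gamma$. Write $\Gamma=CA+\Gamma_\perp$ with $C'\Gamma_\perp=0$. The condition fails only if $\Gamma_\perp$ annihilates an eigenvector of $A$. Almost every $A$ has finitely many eigendirections, and since $k>m$, almost every $\Gamma_\perp$ annihilates none of them. \qed

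\subsection*{Proof of Proposition~\ref{prop:examples}}

(a) Put $E_0=e^{-U}$ and $E_j=e^{\epsilon_j}$. Then $Y=\sum_{j=0}^kE_j$ and $e^{T_j}=E_j/E_0$. A sum of independent standard exponentials is independent of their ratios. So the observed law is also produced by a model in which $Y$ is pure noise, although $E[Y\mid do(t)]=1+\sum_je^{t_j}$.

(b) The expression in braces is $S_v1$ for $v\equiv1$. Both outcomes have conditional mean zero and the same square. Their effects are nonzero because $\tanh$ is strictly increasing.

(c) Let $K=s^2/2$ and $v=\eta\chi$, with $\chi$ as in the previous proof. Since $\tanh$ and its derivatives are bounded, the first $N$ cumulants specified by $\Phi_{1,v}K$ are additive and uniformly within $O(\eta)$ of those of $N(0,1)$. For small $\eta$ they belong to an outcome model, and Theorem~\ref{thm:transparent} gives its observed moments. Its mean is $S_v1$, so $E[Y\mid do(t)]$ is strictly increasing in each $t_j$.

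(d) Both outcomes are uniform given $T$. The $u$-derivatives of $\ell$ are bounded, so $f(u\mid t)$ is bounded and its $u$-derivatives grow at most polynomially. Hence $F$ is regular. The logistic family has a strictly monotone likelihood ratio, so $F(u\mid t)$ is strictly decreasing in each $t_j$, and the effects are nonzero. \qed

\end{document}
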